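# The Eigenvectors of Random Hankel Matrices and Their Fractal Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that the eigenvectors of a Hankel matrix with independent entries are fractal in the frequency domain, being neither localized nor spread over all frequencies. This article proves that, for any entry distribution with three moments, a positive proportion of the eigenvectors of an $n\times n$ matrix occupy at least $n^c$ Fourier frequencies. For Gaussian entries we also prove that the mean information dimension stays away from both zero and one. The proofs concern the growth of the forward and backward prediction polynomials of an associated indefinite block Toeplitz matrix.

## 1 Introduction

Hankel and Toeplitz matrices built from a noise sequence arise throughout time series analysis. Bai (1999) asked for their limiting eigenvalue distributions, which were obtained by Bryc, Dembo and Jiang (2006) and, in the Toeplitz case, by Hammond and Miller (2005). Their eigenvectors have proved harder to describe.

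Two different pictures have been proposed. Sen and Virág (2013) observed that a random symmetric Toeplitz matrix resembles a diagonal matrix in the Fourier basis, and conjectured that each eigenvector concentrates on $n^{o(1)}$ frequencies. Bogomolny (2020) argued instead that such matrices are critical, like the models with inverse-distance coupling studied by Levitov (1990). Bogomolny and Giraud (2021) extended this prediction to Hankel matrices and found fractal eigenvectors numerically. Recent rigorous work on long-range models, such as Fan, Yang and Yin (2026) and Jiang and Shi (2026), treats independent or deterministic couplings. In a Hankel matrix all the couplings are determined by $2n-1$ variables, and we know of no earlier rigorous bound on the dimension of its eigenvectors.

Let $a_0,a_1,\dots$ be independent copies of a real random variable with mean zero, variance one and finite third absolute moment. Let $M_n=n^{-1/2}(a_{i+j})_{0\le i,j<n}$ have eigenvalues $\lambda_j$ and real orthonormal eigenvectors $\psi_j$. The Fourier profiles and the mean information dimension are
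$$
p_{jk}=\frac1n\Big|\sum_{s=0}^{n-1}\psi_j(s)e^{2\pi isk/n}\Big|^2,\qquad D_n=-\frac1{n\log n}\sum_{j,k}p_{jk}\log p_{jk}.
$$
We prove that $D_n\ge c>0$ with probability tending to one, and that $c\le\mathbb ED_n\le1-c$ for Gaussian entries and large $n$. Section 2 introduces the prediction polynomials, Section 3 shows that they grow like a power of the matrix size, and Section 4 derives the results on eigenvectors.

## 2 The Hankel Matrix and its Prediction Kernel

### 2.1 A block Toeplitz representation

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $\nu(H)$ for the number of eigenvalues of $H$ below $\lambda$. Identify $\mathbb C^N$ with the space $\mathcal P_N$ of polynomials of degree less than $N$, and put
$$
k_z=(\bar z^{\,j})_{0\le j<N},\qquad \zeta_l=e^{i\pi l/N},\qquad u_l=N^{-1/2}k_{\zeta_l}\quad(0\le l<2N).
$$
The $u_l$ with $l$ even form an orthonormal basis, as do those with $l$ odd. We call these the even and odd bases. On $\mathcal P_N\otimes\mathbb C^2$, a vector $x\in\mathcal P_N$ also denotes the two-column matrix $x\otimes I_2$.

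**Definition 2.1.** For $f\in\mathbb C^{2N}$, let
$$
H(f)=\sum_lu_lu_l^*\otimes V(f_l),\qquad V(x+iy)=\begin{pmatrix}x&y\\y&-x\end{pmatrix}.
$$
Write $H_N=H(f)$ when the $f_l$ are independent centred circular complex Gaussians with $\mathbb E|f_l|^2=1/2$, and write $\varrho$ for their density.

The matrix $H(f)$ is Hermitian and block Toeplitz. It is real in the even basis once each $u_l$ is multiplied by $\zeta_l^{(N-1)/2}$. It is determined by the sums $\sum_lf_l\zeta_l^s$, $|s|<N$, which for $H_N$ are independent circular Gaussians. Hence the law of $H_N$ is invariant under rotation of the unit disc. Also $\mathbb EH_N^2=I$.

**Proposition 2.2.**

(a) *Let $N=n$ and $f_l=(4n)^{-1/2}\sum_{s=1-n}^na_{n-1+s}\zeta_l^s$. Then $\mathbb EH(f)^2=I$, and $H(f)$ is unitarily equivalent to $M_n\oplus(-M_n)$. Its eigenvectors $\psi$ for $\pm\lambda_j$ satisfy $\|u_{2k}^*\psi\|^2=p_{jk}$.*

(b) *If $f\in\mathbb C^{2N}$, $N\ge2$, is cut into $r$ consecutive pieces $f^{(i)}$ of even length, then, in the even bases,*
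$$\Big\|H(f)-\bigoplus_iH(f^{(i)})\Big\|_1\le Cr\log N\max_l|f_l|.$$

(c) *There is a nondecreasing function $F$, with $F(\lambda)<1$ for all $\lambda$, such that*
$$\int|\mathbb E\nu(H_N)-2NF(\lambda)|\,d\lambda\le C\log^2N.$$

*Proof.* See Appendix B.1.

### 2.2 The prediction kernel

From now on $\lambda$ is uniform on $[E,E+1]$, where $E\ge1$, and is independent of the matrix. Constants may depend on $E$ unless they are called absolute. Let $H$ be either $H_N$ or the matrix in Proposition 2.2(a), and let $G=(H-\lambda)^{-1}$ have $2\times2$ blocks $G_{ij}$.

**Definition 2.3.** Put $G(z,w)=k_z^*Gk_w$ and
$$
K(z,w)=(1-z\bar w)G(z,w),\qquad L(z,w)=(w-z)\sum_{i,j}G_{ij}z^iw^{N-1-j},
$$
$$
\mathbf K=\begin{pmatrix}K&L\\-\bar L&-\bar K\end{pmatrix},\qquad \mathbf T(z,w)=\mathbf K(z,w)\mathbf K(w,w)^{-1}.
$$
The *prediction polynomial* is the $2\times4$ matrix $\phi_N(z)=(K(z,0),L(z,0))$.

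If $H-\lambda$ were a covariance matrix, the two halves of $\phi_N$ would be its forward and backward prediction error filters, up to normalization.

**Proposition 2.4.** *For $|a|<1$ and $|z|,|w|\le1$,*
$$
\mathbf K(z,w)=\mathbf T(z,a)\mathbf K(a,w)\quad\text{almost surely},\tag{1}
$$
$$
\mathbb E\|\mathbf K(z,w)\|^{1/2}\le C\big(|1-z\bar w|\,\|k_z\|\,\|k_w\|\big)^{1/2}.\tag{2}
$$
*If $1-|a|\ge1/N$, then $\mathbb E\|\{\lambda\mathbf K(a,a)\}^{-1}\|^{1/2}\le C$. Suppose that $z,w$ lie on one radius, and that $1-|z|$ and $1-|w|$ exceed $N^{-1}\log^2N$ and differ by a factor of at most two. Then*
$$
\mathbb E\|\lambda K(w,w)+I\|^{1/2}\le CE^{-1/2}+o(1),\qquad \mathbb E\log^+\|\mathbf T(z,w)\|\le CE^{-1/4}+o(1).\tag{3}
$$
*All these constants are absolute.*

*Proof.* See Appendix B.2.

### 2.3 Averaging over one frequency

The next lemma is a form of spectral averaging; compare Simon and Wolff (1986) and, for Toeplitz matrices, Sen and Virág (2011). Our perturbation is traceless, so the average is over a circle.

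**Lemma 1.** *Let $H=A+UV(f)U^T$ be real symmetric with $\mathbb EH^2=I$. Here $U$ is a fixed real isometry with two columns, and $f$ has density $\varrho$ and is independent of $A$. Then*
$$
\Sigma(\lambda)=V(f)-(U^TGU)^{-1}=sI+V(w)
$$
*does not depend on $f$. The variables $\|\Sigma\|$ and $1/|\operatorname{tr}\Sigma|$ are uniformly tight, also at $\lambda+i\eta$ for $0<\eta\le1$.*

*Consider the eigenpairs $(\lambda_j,\psi_j)$ of $H$ for which $\lambda_j$ is not an eigenvalue of the compression of $H$ to $U^\perp$. Put $w_j=\|U^T\psi_j\|^2$ and $c_j=w_j^{-1/2}U^T\psi_j$. Then $w_j^{-1}=c_j^T\Sigma'(\lambda_j)c_j$. For nonnegative $\Phi$, even in $c$ and possibly depending on $A$,*
$$
\mathbb E\sum_jw_j\Phi(\lambda_j,c_j)=\mathbb E\int_{\mathbb R}\int_0^{2\pi}\Phi(\lambda,c_\theta)\,|s|\,\varrho(w+se^{i\theta})\,d\theta\,d\lambda,\tag{4}
$$
*where $c_\theta=(\cos\frac\theta2,\sin\frac\theta2)^T$.*

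*Proof.* See Appendix B.3.

## 3 Growth of the Prediction Polynomial

### 3.1 Local properties of the kernel

In this section $H=H_N$. Let $N^{1/30}\le m\le N^{1/8}$. In *local coordinates*, a point $z$ of the upper half-plane $\mathbb C_+$ stands for $e^{iz/m}$. For a holomorphic function $v$ with two rows and for $u\in\mathbb C_+$, define
$$
v^u(z)=\frac{(z-\bar u)v(z)-(u-\bar u)K(z,u)K(u,u)^{-1}v(u)}{z-u}.\tag{5}
$$
This is the effect of restricting $H$ to polynomials that vanish at $u$. The restriction almost preserves the Gaussian model, apart from lowering its order by one.

**Lemma 2.** *For fixed $u$, the matrices $H_N$ and $H_{N-1}$ can be coupled so that, uniformly on compact subsets of $\mathbb C_+$,*
$$
\phi_{N-1}(z)\operatorname{diag}(I_2,-I_2)=\phi_N^u(z)+O_p(N^{-c}).
$$

*Proof.* See Appendix C.1.

**Lemma 3.** *There is an integer $Q$, depending only on $E$, such that in local coordinates*
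$$
\limsup_{N\to\infty}\ \mathbb P\big\{(G(iq,iq'))_{1\le q,q'\le Q}\text{ is negative definite}\big\}\le0.4 .
$$

*Proof.* See Appendix C.2.

The third lemma is deterministic. By circular means on $\mathbb C_+$ we mean averages over hyperbolic circles centred at $i$.

**Lemma 4.** *Let $k(z,w)=\sum_j\pm h_j(z)\overline{h_j(w)}$, where $h=(h_j)$ is a finite, linearly independent family of holomorphic functions on $\mathbb C_+$. Suppose that $k(z,w)/(z-\bar w)$ has rank at least two. Let $\varphi$ be holomorphic and zero-free, and define $\varphi^u$ by (5) with $k$ in place of $K$. If $\varphi^u$ is zero-free for almost every $u$, then the circular means of $\log\|h\|$ are bounded above.*

*Proof.* See Appendix C.3.

### 3.2 Power-law growth

**Theorem 1.** *There is an absolute $E_0$ such that, for each $E\ge E_0$, some $c>0$ and all large $N$,*
$$
\max_{N'\in\{N-1,N\}}\mathbb E\log\|\phi_{N'}(1)\|_2\ge c\log N .
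$$
*Here $1$ is a point of the unit circle, in the original coordinates.*

*Proof.* See Appendix C.4.

If growth failed, a local limit of $\phi_N$ and its transforms (5) would have no zeros. Lemma 4 would then make the kernel definite near the boundary, contrary to Lemma 3. The use of a law-preserving change to prevent cancellation in a matrix product resembles the pivoting argument of Gouëzel (2022).

## 4 Fourier Profiles of the Eigenvectors

**Theorem 2.** *For each $E\ge E_0$ there is $c>0$ such that, with probability tending to one, at least $cn$ indices $j$ satisfy $E-1\le|\lambda_j|\le E+2$ and*
$$
\sum_kp_{jk}\mathbf 1\{p_{jk}\le n^{-c}\}\ge c .
$$

*Proof.* See Appendix D.1.

Any set of $n^{c/2}$ frequencies therefore misses at least $c-o(1)$ of the mass of each such eigenvector. In particular, localization of the kind proposed by Sen and Virág (2013) fails for Hankel matrices.

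**Theorem 3.** *Suppose that the entries are Gaussian. For each $\epsilon>0$ and all sufficiently large $E$,*
$$
\liminf_{n\to\infty}\frac1n\,\mathbb E\sum_{j:\,E\le\lambda_j\le E+1}\ \sum_kp_{jk}\mathbf 1\{p_{jk}\ge n^{-\epsilon}\}>0 .
$$

*Proof.* See Appendix D.2.

**Corollary 1.** *There is $c>0$ such that $\mathbb P(D_n\ge c)\to1$. For Gaussian entries,*
$$0<\liminf\mathbb ED_n\le\limsup\mathbb ED_n<1.$$

*Proof.* Theorem 2 gives $D_n\ge c^3$ with probability tending to one. A probability vector of length $n$ with mass $q$ on at most $n^{1/2}$ coordinates has entropy at most $(1-q/2)\log n+\log2$. Now apply Theorem 3 with $\epsilon=1/2$. ∎

Reversing the columns of $M_n$ gives a nonsymmetric Toeplitz matrix with independent diagonals, so these results also describe its singular vectors.

## 5 Discussion

This article has established power-law spreading of Hankel eigenvectors and, for Gaussian entries, a mean dimension strictly between zero and one. This confirms the fractal behaviour predicted by Bogomolny and Giraud (2021), in the form averaged over the spectrum.

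Our windows of energy are fixed and each holds a positive proportion of the eigenvalues, but they must lie beyond $E_0$. We have not treated smaller energies, found the value of the dimension, or determined the local eigenvalue statistics. The upper bound is proved only for Gaussian entries.

## A Résumé: resolvents at a random energy

Let $H,H'$ be Hermitian, with resolvents $G,G'$. The weak-type inequality for Stieltjes transforms gives $|\{\lambda:|x^*Gy|>t\}|\le C\|x\|\|y\|/t$, also with $\lambda+i\eta$ in place of $\lambda$. Take $x=B^*\gamma$ and $y=B'\gamma'$, with $\gamma,\gamma'$ independent standard Gaussian vectors, and average. This gives
$$
\mathbb E_\lambda\|BGB'\|_2^{1/2}\le C(\|B\|_2\|B'\|_2)^{1/2}.\tag{6}
$$
Lidskii's inequality, and the resolvent identity combined with (6), give respectively
$$
\int|\nu(H)-\nu(H')|\,d\lambda\le\|H-H'\|_1,\qquad \mathbb E_\lambda|x^*(G-G')y|^{1/4}\le C(\|H-H'\|_1\|x\|\|y\|)^{1/4}.\tag{7}
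$$
By additivity of inertia, $\nu(H-BB^*)-\nu(H)$ counts the eigenvalues of $B^*GB$ above $1$, and $\nu(H)-\nu(H+BB^*)$ counts those below $-1$.

Partition $H$ according to the range of an isometry $U$ and its complement. Then
$$
(U^*GU)^{-1}=H_{11}-\lambda-H_{12}(H_{22}-\lambda)^{-1}H_{21},\tag{8}
$$
and $U^*GU$ has $\nu(H)-\nu(H_{22})$ negative eigenvalues. If $\mathbb EH^2=I$ and $U$ is fixed with at most four columns, (6) and (8) give
$$
\mathbb E\|(U^*GU)^{-1}+\lambda\|^{1/2}\le C.\tag{9}
$$
The constants in this appendix are absolute.

## B Proofs from Section 2

### B.1 Proof of Proposition 2.2

*Part (a).* Let $R$ reverse coordinates. Fourier inversion gives $M_nR=\sum_lf_lu_lu_l^*$. A fixed unitary matrix conjugates $V(f)$ to $\left(\begin{smallmatrix}0&f\\\bar f&0\end{smallmatrix}\right)$, and so conjugates $H(f)$ to $\left(\begin{smallmatrix}0&M_nR\\RM_n&0\end{smallmatrix}\right)$. The eigenvectors of this matrix are $(\psi_j,\pm R\psi_j)/\sqrt2$. The claims follow because $\psi_j$ is real and $\mathbb EM_n^2=I$.

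*Part (b).* In the even basis, $H(f)=D+OD'O^*$. Here $D,D'$ are block diagonal, with the even and odd $V(f_l)$ as blocks, and
$$
O_{jj'}=u_{2j}^*u_{2j'+1}=N^{-1}\{1+i\cot(\pi\sigma/N)\},\qquad\sigma=j-j'-\tfrac12 .
$$
We compare $O$ with the contraction $Q_N=(i/\pi\sigma)$. The partial fraction expansion of the cotangent writes the difference as
$$
\frac i\pi\Big(\frac1{\sigma-N}+\frac1{\sigma+N}\Big)+\frac1Ng(\sigma/N),
$$
with $g$ analytic on the disc of radius two.

Up to sign and reversal of an index, the first two matrices are sections of the positive definite matrix $(1/(j+j'+\frac12))$. They therefore have trace norm $O(\log N)$. For the last, write $\sigma/N=\alpha_j-\beta_{j'}$ with $|\alpha_j|,|\beta_{j'}|\le\frac12$. Expanding $g$ in powers bounds its trace norm by the absolute sum of the Taylor coefficients of $g$.

Thus $\|O-Q_N\|_1\le C\log N$. Cutting $Q_N$ at one place removes two further sections of the same positive definite matrix, at cost $O(\log N)$. Part (b) follows.

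*Part (c).* Put $b_N(\lambda)=\mathbb E\nu(H_N)$. By (b) and (7),
$$\|b_{N+N'}-b_N-b_{N'}\|_{L^1}\le C\log^2(N+N').$$
Repeated bisection of $r$ blocks gives $\|b_{rN}-rb_N\|_{L^1}\le Cr\log^2N$. Comparing $b_N/N$ with $b_{N'}/N'$ through $b_{NN'}$ yields $F$ and the stated bound. Finally, (4) and the tightness in Lemma 1 show that every fixed unit interval in $[1,\infty)$ contains at least $cN$ eigenvalues of $H_N$ on average. Hence $F<1$. ∎

### B.2 Proof of Proposition 2.4

We use the block Toeplitz inversion formula of Gohberg and Heinig (1974), whose derivation is short. Deleting either the first or the last block row and column of $H$ leaves the same matrix, with resolvent kernel $G'(z,w)$. Put $x(z)=\sum_iG_{i0}z^i$ and $y(z)=\sum_iG_{i,N-1}z^i$. The two Schur complement formulae are
$$
G(z,w)=z\bar wG'(z,w)+x(z)G_{00}^{-1}x(w)^*=G'(z,w)+y(z)G_{N-1,N-1}^{-1}y(w)^*.
$$
Eliminating $G'$ shows that the kernel $K$ has rank at most four.

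Since $G_{ij}=\overline{G_{N-1-i,N-1-j}}$, the four blocks of $\mathbf K(z,w)$ are
$$
K(z,w),\quad w^NK(z,1/\bar w),\quad\bar z^NK(1/\bar z,w),\quad(\bar zw)^NK(1/\bar z,1/\bar w).
$$
So $\mathbf K$ is a Hermitian kernel of rank at most four. Its diagonal value $\mathbf K(a,a)=\operatorname{diag}(K(a,a),-\overline{K(a,a)})$ is almost surely invertible, which proves (1).

Inequality (2) follows from (6) and $|z-w|\le|1-z\bar w|$. The bound on the inverse follows from (9), because $K(a,a)=(1-|a|^{2N})U^*GU$ with $U=k_a/\|k_a\|$.

For (3), use $\lambda G=-I-H/\lambda+HGH/\lambda$. With (6) this gives
$$
\mathbb E\|\lambda\mathbf K(z,w)-\operatorname{diag}(-I_2,I_2)\|^{1/2}\le CE^{-1/2}+o(1).
$$
The Cauchy–Schwarz inequality then gives $\mathbb E\|\mathbf T(z,w)-I\|^{1/4}\le CE^{-1/4}+o(1)$, and $\log(1+t)\le4t^{1/4}$. ∎

### B.3 Proof of Lemma 1

By (8), $\Sigma=\lambda-A_{11}+A_{12}(A_{22}-\lambda)^{-1}A_{21}$, which is tight by (6). Moreover, $-1/s$ is the Stieltjes transform of a probability measure, so it too is tight. Solving the lower block of the eigenvalue equation gives the formula for $w_j$.

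For $s\ne0$, the matrix $V(f)-\Sigma(\lambda)$ annihilates $c_\theta$ exactly when $f=w(\lambda)+s(\lambda)e^{i\theta}$. The finitely many zeros of $s$ contribute a null set of $f$. The map $(\lambda,\theta)\mapsto f$ has Jacobian
$$
|s|\{s'+\operatorname{Re}(\bar w'e^{i\theta})\}=|s|\,c_\theta^T\Sigma'c_\theta .
$$
The area formula now gives (4). ∎

## C Proofs from Section 3

### C.1 Proof of Lemma 2

We work in the disc, writing $u$ for the point $e^{iu/m}$. Let $b(x)=(x-u)/(1-\bar ux)$ and $\Theta(x)=x^{N-1}b(x)$. Let $\mathcal K_\Theta$ be the orthogonal complement of the multiples of $\Theta$ in the Hardy space.

By Clark (1972), for a finite Blaschke product $\Theta$ and $|\alpha|=1$, the reproducing kernels at the solutions of $\Theta=\alpha$ form an orthogonal basis of $\mathcal K_\Theta$, with squared norms $|\Theta'|$. Let $\xi_l$ be the successive solutions of $\Theta(\xi_l)=(-1)^l$. Define $H_\Theta$ as in Definition 2.1, using the normalized kernels at the $\xi_l$ and the same $f_l$ as in $H_N$.

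*A: Comparison with $H_N$.* We have $\arg\Theta(e^{it})=Nt+\beta(t)$, where $\beta$ is periodic and $\beta^{(j)}=O(m^j)$ for $j\le2$. Hence $\arg\xi_l=\tau+\delta(\tau)$ at $\tau=\pi l/N$, where $\delta$ is periodic and $\delta^{(j)}=O(m^j/N)$. Also $|\Theta'(\xi_l)|=N/(1+\delta'(\tau))$.

The overlaps between the even and odd bases become
$$
\frac2N\,\frac{\{(1+\delta'(\tau))(1+\delta'(\tau'))\}^{1/2}}{1-\exp i\{\tau-\tau'+\delta(\tau)-\delta(\tau')\}} .
$$
By Taylor's theorem these differ from the entries of $O$ by $O(m^2/N^2)$. The difference of the two matrices thus has Hilbert–Schmidt norm $O(m^2/N)$. On identifying the even bases, we obtain $\mathbb E\|H_\Theta-H_N\|_1\le Cm^2N^{-1/2}$.

Under this identification, the reproducing kernels of the two spaces differ in norm by $O(m^2/N)$, both at $0$ and on compact sets in local coordinates. So do the vectors $\Theta(x)/x$ and $x^{N-1}$. All these vectors have norm $O(m^{1/2})$. By (6) and (7), the corresponding resolvent entries differ by a quantity $\Delta$ with $\mathbb E|\Delta|^{1/4}\le C(m^3N^{-1/2})^{1/4}$. Subharmonicity of $|\Delta|^{1/4}$ makes this locally uniform in $z$.

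*B: Comparison with $H_{N-1}$.* The elements of $\mathcal K_\Theta$ that vanish at $u$ form $b\mathcal P_{N-1}$. The compression of $H_\Theta$ to this space is block Toeplitz. It is determined by the Gaussian functional $g\mapsto\sum_lf_lg(\xi_l)/|\Theta'(\xi_l)|$ on trigonometric polynomials of degree at most $N-2$.

Clark's theorem for $\Theta^2$ gives $\sum_l|g(\xi_l)|^2/(2|\Theta'(\xi_l)|)=\|g\|^2$. The functional therefore has variance $\{1+O(m/N)\}\|g\|^2/(N-1)$. For $H_{N-1}$ the variance is exactly $\|g\|^2/(N-1)$. The two Gaussian laws have relative entropy $O(m^2/N)$, so they can be coupled to agree with probability $1-o(1)$.

*C: The compressed resolvent.* This is $G_\Theta-G_\Theta k_uG_\Theta(u,u)^{-1}k_u^*G_\Theta$, where $k_u$ is now the kernel of $\mathcal K_\Theta$. Applied to $1$ and to $\Theta(x)/x$, it gives $b\,\overline{b(0)}$ and $b$ times the first and last block columns of the resolvent of $H_{N-1}$.

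In local coordinates, up to errors $O(1/m)$, we have $b(0)=-1$ and $b=-(z-u)/(z-\bar u)$. To the same order, the scalar factor relating $G(z,u)G(u,u)^{-1}$ to $K(z,u)K(u,u)^{-1}$ is $(u-\bar u)/(z-\bar u)$. Since $\phi_N=O_p(m^{1/2})$ by (2), and $K(u,u)^{-1}$ is tight, the lemma follows. ∎

### C.2 Proof of Lemma 3

Let $\delta=1-F(E+1)>0$ and $M=\lfloor m\rfloor$. Let $t$ and the integer $A$ be large constants, chosen below; other constants do not depend on them. Put $k=AM$ and
$$
q_j(x)=k^{-1/2}\sum_{s<k}e^{-2\pi ijs/k}x^s,\qquad j\in\mathbb Z/k .
$$
Let $\Pi$ project onto $\mathcal P_k\otimes\mathbb C^2$. For $r\in\mathbb Z/M$, let $\Pi_r$ project onto the span of the $q_j\otimes\mathbb C^2$ with $|j-Ar|\le(1-\delta/2)A/2$. Write $\Xi(B)=\nu(H-B)-\nu(H)$ and $\Xi_r=\Xi(t\Pi_r)$. Thus $\Xi_r$ counts the eigenvalues of $\Pi_rG\Pi_r$ above $1/t$.

*A: Locality.* Let $I_r$ be the half-open arc of length $2\pi/M$ centred at angle $2\pi r/M$. Let $I_r'$ be the concentric arc of relative length $1-\delta/4$. Suppose that, in the even basis, the Hermitian matrices $B_1$ and $B_2$ are supported outside $I_r$ and inside $I_r'$ respectively, and do not depend on $\lambda$. We claim that
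$$
\mathbb E|\nu(H+B_1+B_2)-\nu(H+B_1)-\nu(H+B_2)+\nu(H)|\le C.\tag{10}
$$

We use a rotation familiar from index theory. Take a fixed smooth function, rescaled to $I_r$, to obtain an angle $\vartheta$ equal to $\pi/2$ on $I'_r$ and to $0$ outside $I_r$. Regard $\vartheta$ as diagonal in the even basis. The unitary $\left(\begin{smallmatrix}\cos\vartheta&-\sin\vartheta\\\sin\vartheta&\cos\vartheta\end{smallmatrix}\right)$ conjugates $(B_1+B_2)\oplus0$ to $B_1\oplus B_2$. By (7), it is enough to bound $\mathbb E\|[\chi_e,H]\|_1$ for $\chi=\cos\vartheta$ and $\chi=\sin\vartheta$. Here $\chi_e$ and $\chi_o$ denote multiplication by $\chi$ in the even and odd bases.

Let $b$ be the Blaschke factor with zero $(1-1/M)e^{2\pi ir/M}$. As a function of $b$, the function $\chi$ is smooth uniformly in $M$. So $\chi=\sum_j\hat\chi_jb^j$ with $\sum_j|j\hat\chi_j|\le C$. The cyclic and anticyclic shifts on $\mathcal P_N$ differ by rank one, and hence so do the unitaries $b_e$ and $b_o$. It follows that $\|\chi_e-\chi_o\|_1\le C$. Finally, $[\chi_e,H]=[\chi_e-\chi_o,H_o]$, where $H_o$ is the sum of the odd terms of $H$ and $\mathbb EH_o^2\le I$. This proves (10). The same argument applies in the odd basis.

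Let $P_r$ project onto the even, or the odd, basis vectors in $I_r'$. At angular distance $d$ from its peak, $|q_j|^2\le C/(kd^2)$. Hence $\|(I-P_r)\Pi_r\|_2\le C$ and $\|P_r\Pi_rP_r-\Pi_r\|_1\le C\sqrt A$.

Apply (7) and (10), adding the $\Pi_r$ one at a time. Then apply them again, resampling first the even and then the odd $f_l$ outside $I_r$. With $X_r=\mathbb E(\Xi_r\mid\lambda,\ f_l:\zeta_l\in I_r)$, we obtain
$$
\mathbb E\Big|\Xi\Big(t\sum_r\Pi_r\Big)-\sum_r\Xi_r\Big|\le CMt\sqrt A,\qquad\mathbb E|\Xi_r-X_r|\le Ct\sqrt A.\tag{11}
$$

*B: The conditional mean.* Partition $H$ according to $\Pi$. The matrix $\Pi G\Pi$ has $2k-\nu(H)+\nu(H_{22})$ positive eigenvalues, and $H_{22}$ has the law of $(1-k/N)^{1/2}H_{N-k}$. Since $\lambda>0$, Proposition 2.2(c) shows that the mean of this count, given $\lambda$, is at least $2\delta k$, up to an error of expectation $O(\log^2N)$.

By (8), the number of eigenvalues in $(0,1/t]$ is at most the number of eigenvalues of $H_{11}$ above $t/2$, plus the number of eigenvalues of $H_{12}(H_{22}-\lambda)^{-1}H_{21}$ below $-t/2$. By Appendix A and $\mathbb E\|\Pi H\|_2^2=2k$, its expectation is at most $Ck/t$.

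The rank of $\Pi-\sum_r\Pi_r$ is at most $\delta k+2M$. By rotation invariance, all the $\Xi_r$ have the same conditional mean. Together with (11), these facts give
$$
\mathbb E\{\delta A-\mathbb E(\Xi_r\mid\lambda)\}^+\le CA/t+Ct\sqrt A+o(1).
$$

*C: Conclusion.* Choose $t$, and then $A$, so that $\mathbb E(\Xi_r\mid\lambda)\ge\delta A/2$ with probability at least $0.9$. Given such a $\lambda$, the $X_r$ are independent and lie in $[0,2A]$. Each therefore exceeds $\delta A/4$ with probability at least $\delta/8$.

Choose $r_0$ with $(1-\delta/8)^{r_0}\le0.1$. Enlarge $A$ so that, by (11), $\max_{1\le r\le r_0}|\Xi_r-X_r|<\delta A/4$ with probability at least $0.9$. Then, with probability at least $0.7$, some $\Pi_rG\Pi_r$ with $1\le r\le r_0$ has an eigenvalue above $1/t$.

Only finitely many $q_j$ are involved. After rescaling their coefficients by $m$, they converge to fixed elements of $L^2(0,\infty)$. The kernels at $iq$, $q=1,2,\dots$, become the exponentials $e^{-qs}$, whose span is dense. For large $Q$ we can therefore approximate these $q_j$ as closely as we wish by combinations of the first $Q$ kernels. By (6), the matrices $\Pi_rG\Pi_r$ then change by less than $1/t$ with probability at least $0.9$. So $G$ takes a positive value on the span of these kernels with probability at least $0.6$. ∎

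### C.3 Proof of Lemma 4

Put $g(z,w)=k(z,w)/(z-\bar w)$. For $u,u'$ near $2i$, consider
$$
F_z(u,u')=\varphi(z)g(u,u')-g(z,u')\varphi(u).
$$
This is linear in the vector $(\varphi(z),h(z)/(z+i))$. Its coefficients depend on $z$ only through $(z+i)/(z-\bar u')$, which is continuous and nonzero on the compactified closed half-plane.

No nonzero vector gives the zero function. A nonzero first coordinate would force $g$ to have rank at most one, and the remaining case contradicts the independence of the $h_j$. After division by the norm of this vector, the $F_z$ therefore lie in a compact family of nonzero functions, holomorphic in $(u,\bar u')$.

For such a family, the average of $\log|F(u,u)|$ over a small square $S$ about $2i$ is uniformly bounded below. To see this, let $\omega\le0$ be subharmonic on a disc. The Riesz representation and Harnack's inequality show that its average over a short central real segment is at least $C\omega(x_0)$, for every $x_0$ in the concentric disc of half the radius. Scale the family so that $|F|\le1$, and apply this in turn to the complexified real and imaginary parts of $u$. By compactness, the final point can be chosen with $|F|\ge c$. Thus
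$$
\operatorname{avg}_{u\in S}\log|F_z(u,u)|\ge\log\|h(z)\|-\log|z+i|-C.
$$

On the other hand, $F_z(u,u)=g(u,u)\varphi^u(z)(z-u)/(z-\bar u)$. As $\varphi^u$ is zero-free, the circular means of $\log|F_z(u,u)|$ are at most $\log|g(u,u)\varphi^u(i)|$, which is bounded above on $S$. Since $\log|z+i|$ is harmonic, the lemma follows. ∎

### C.4 Proof of Theorem 1

Suppose that both expectations are at most $o(\log N)$ along a subsequence.

*A: Choice of scale.* Let $\wedge^2\phi$ be the vector of $2\times2$ minors of $\phi$. The functions $\log\|\phi_{N'}\|_2$ and $\log\|\wedge^2\phi_{N'}\|_2$ are subharmonic. By rotation invariance their expectations are nondecreasing functions of the radius. These are at least $-C$ at the origin, by Proposition 2.4, and at most $o(\log N)$ on the unit circle.

Hence there are $m\in[N^{1/20},N^{1/10}]$ and $A_N\to\infty$ such that all four expectations vary by $o(1)$ over the region $A_N^{-1}\le\operatorname{Im}z\le A_N$ in local coordinates. For each fixed circle in $\mathbb C_+$, the mean of each function minus its central value is nonnegative. It therefore tends to zero in probability.

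*B: The local limit.* Write $o$ for the origin of the disc and $J=\operatorname{diag}(I_2,-I_2)$. Factorize $\mathbf K(i,i)^{-1}=PJP^*$ and $\mathbf K(o,o)^{-1}=P_0JP_0^*$, with $P^{\pm1}$ and $P_0^{\pm1}$ tight. Let $v(z)$ consist of the top two rows of $\mathbf K(z,i)P$. By (1),
$$
K(z,w)=v(z)Jv(w)^*,\qquad\phi_N=vgP_0^{-1},\qquad g=JP^*\mathbf K(i,o)P_0,\qquad gJg^*=J.
$$
The Cartan decomposition of $U(2,2)$ shows that the two largest singular values of $g$ satisfy $s_1\ge s_2\ge1$. It also supplies corresponding left singular vectors $e,e'$ spanning a plane on which the form $J$ vanishes.

By (2) and subharmonicity, $v$ is tight for locally uniform convergence. Pass to a joint limit in distribution of $\lambda,v,e,e',P_0$ and the normalized matrices $g/s_1$ and $\wedge^2g/(s_1s_2)$, keeping the same notation.

Call a holomorphic vector function *rigid* if it is a constant vector, possibly zero, times a zero-free scalar function. A holomorphic vector function whose log-norm is harmonic is rigid, as one sees by computing the Laplacian. By Part A, the limits of $\phi_N/s_1$ and $\wedge^2\phi_N/(s_1s_2)$ are rigid. By Lemma 2, so are those of $\phi_N^u/s_1$ and $\wedge^2\phi_N^u/(s_1s_2)$, for each fixed $u$. The errors vanish here because $\phi_N^u=O_p(s_1)$ and $s_2\ge1$.

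Taking constant linear combinations and using Fubini's theorem, we find that almost surely, for almost every $u$,
$$
ve,\qquad v^ue,\qquad\det(ve,ve'),\qquad\det(v^ue,v^ue')\quad\text{are rigid}.\tag{12}
$$

*C: A likely event.* Choose $E_0$ large. By (3), at each fixed point $K(z,z)$ is negative definite with probability at least $0.9$. If $K(i,i)$ is definite, then $J$ is definite on the kernel of $v(i)$. So $\det(v(i)e,v(i)e')\ne0$.

By (1), $\|\phi_N(i)\|_2\le\|\mathbf T(i,2^ji)\|\,\|\phi_N(2^ji)\|_2$. By (1), (3) and Markov's inequality, the factor on the right is at most $2^{j/4}$ with probability at least $0.9$, for each fixed $j$. In the limit, the resulting inequality holds for infinitely many $j$ with probability at least $0.9$. Also, (2) and the Borel–Cantelli lemma give $\|v(2^ji)\|=O(2^{2j/3})$ almost surely.

Using rigidity, we obtain an event $\mathcal B$ of probability at least $0.8$ on which $K(i,i)$ is negative definite and
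$$
\|v(z)\|=o\big(|z|\,\|v(z)e\|\big)\quad\text{along a sequence }z=2^ji\to\infty.\tag{13}
$$
We work on $\mathcal B$ from now on.

*D: Reduction to scalar kernels.* Change the basis of $\mathbb C^2$ so that $ve=(\varphi_1,0)^T$. By (5) and (13), $v^ue$ is asymptotic to $ve$ along a sequence. As it is rigid, its second component vanishes identically. This says that
$$
K_{21}(z,u)K_{22}(u,u)=K_{22}(z,u)K_{21}(u,u).
$$
Since $K_{22}(i,i)\ne0$, there is a meromorphic $s$ with $K_{21}(z,u)=K_{22}(z,u)\overline{s(u)}$. Therefore
$$
K(z,w)=S(z)\begin{pmatrix}k_1(z,w)&0\\0&k_2(z,w)\end{pmatrix}S(w)^*,\qquad S=\begin{pmatrix}1&s\\0&1\end{pmatrix},\tag{14}
$$
where $k_1$ and $k_2=K_{22}$ are Hermitian kernels of finite rank.

Let $\varphi_2$ be the second component of $ve'$, and define $\varphi_j^u$ using $k_j$. Then (5) and (14) give
$$
v^ue=(\varphi_1^u,0)^T,\qquad\det(ve,ve')=\varphi_1\varphi_2,\qquad\det(v^ue,v^ue')=\varphi_1^u\varphi_2^u .
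$$
The first identity shows that $k_1(\cdot,u)$ has no poles.

By (9), the kernel $K(z,w)/(z-\bar w)$ is almost surely nonsingular on every pair of distinct rational points. So each $k_j(z,w)/(z-\bar w)$ has rank at least two. This prevents $\varphi_j^u$ from vanishing identically for a set of $u$ of positive measure. By (12), the functions $\varphi_j$ and $\varphi_j^u$ are zero-free.

Write $k_j$ in terms of a vector $h^{(j)}$, as in Lemma 4, and put $h=h^{(1)}\otimes h^{(2)}$. That lemma shows that the circular means of $\log\|h\|$ are bounded above.

*E: Boundary values.* We have $|\det K(z,z)|\le\|h(z)\|^2$. Proposition 2.4 gives $\mathbb E\log^-|\det K(z,z)|\le C$, uniformly in $z$. By Fatou's lemma, the circular means of $\log^+\|h\|$ have finite lower limit almost surely. They are monotone, and hence bounded.

So $h$ belongs to the Nevanlinna class and has finite nontangential limits almost everywhere. By Fubini's theorem, fix a real $x$ at which the limit exists almost surely on $\mathcal B$. The limit of $\det K(x+iy,x+iy)$ as $y\downarrow0$ then exists. It is nonzero, since its reciprocal is tight.

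It follows that, for $z,w$ on this vertical line and tending to $x$,
$$
k_j(z,w)=\alpha_j(z)\overline{\alpha_j(w)}\{\kappa_j+o(1)\},
$$
with nonzero scalars $\alpha_j(z)$ and nonzero real $\kappa_j$. Both $\kappa_j$ are negative on an event of probability at least $0.7$, because $K(x+iy,x+iy)$ is negative definite with probability at least $0.9$.

Let $z_q=x+iqy$ for $q\le Q$, and let $y\downarrow0$ through values for which these points almost surely avoid the poles of $s$. The matrix $(1/(q+q'))$ is positive definite. Hence (14) shows that
$$
\Big(\frac{iK(z_q,z_{q'})}{z_q-\bar z_{q'}}\Big)_{q,q'\le Q}
$$
is negative definite with probability at least $0.7-o(1)$.

For fixed $y$, however, apply Lemma 3 after a rotation and with $m/y$ in place of $m$. Negative definiteness is an open condition, so this probability is at most $0.4$. This contradiction proves the theorem. ∎

## D Proofs from Section 4

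### D.1 Proof of Theorem 2

By Theorem 1, choose $N\in\{\lfloor n^{1/20}\rfloor-1,\lfloor n^{1/20}\rfloor\}$ with $\mathbb E\log\|\phi_N(1)\|_2\ge c\log N$. We first work with $H_N$, applying Lemma 1 with $U=u_l$ for even $l$.

*A: Small weights.* By (2), $\mathbb E(\log^+\|\phi_N(1)\|_2)^2\le C\log^2N$. By rotation invariance and the Cauchy–Schwarz inequality, $\|\phi_N(\zeta_l)\|_2\ge N^{c}$ with probability at least $c$, for a smaller $c$.

Let $B$ be the isometry onto the first and last blocks, so that $\|\phi_N(\zeta_l)\|_2=N^{1/2}\|B^*GU\|_2$. The matrix $X=B^*GU(U^*GU)^{-1}$ does not depend on $f_l$. For the eigenpairs in Lemma 1, $B^*\psi_j=X(\lambda_j)U^*\psi_j$.

By tightness there is $\alpha>0$ such that, with probability at least $c$, both $\|\Sigma\|$ and $1/|s|$ are at most $C$, and $\|Xc_\theta\|^2\ge N^{2\alpha-1}$ for half of the angles $\theta$. Writing $w_{jl}=\|u_l^*\psi_j\|^2$, formula (4) gives
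$$
\mathbb E\sum_{l\text{ even}}\ \sum_{j:\,E\le\lambda_j\le E+1}w_{jl}\mathbf 1\{\|B^*\psi_j\|^2\ge N^{2\alpha-1}w_{jl}\}\ge cN .
$$
At most $4N^{1-\alpha}$ indices have $\|B^*\psi_j\|^2>N^{\alpha-1}$, and each contributes at most one. So the same bound holds, with smaller $c$, for the indicator of $w_{jl}\le N^{-\alpha}$.

Now use (4) in the other direction. The arclength integral of $\varrho$ over a circle is uniformly bounded, so $\mathbb P\{\|\Sigma'(\lambda)\|\ge N^\alpha\}\ge c$.

*B: Smoothing.* Let $\eta=N^{-1+\alpha/8}$. With probability $1-o(1)$, $\lambda$ is at least $N^{-1-\alpha/8}$ from every pole of $\Sigma$. In that case $\operatorname{Im}\Sigma(\lambda+i\eta)\ge\eta\Sigma'(\lambda)/(1+N^{\alpha/2})$.

Evaluate $\Sigma$ at $\lambda+i\eta$ from now on, and put $T=2N^{-\alpha/2}/\eta$. With probability at least $c$,
$$
\epsilon:=\|\operatorname{Im}\Sigma\|\ge1/T,\qquad\|\Sigma\|\le C,\qquad|\operatorname{tr}\Sigma|\ge1/C.
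$$
This event does not depend on $f_l$. On it, let $a$ be a real unit top eigenvector of $\operatorname{Im}\Sigma$, and let $\gamma=a^T(V(f_l)-\Sigma)^{-1}a$. The resolvent identity gives $\operatorname{Im}\gamma\ge\epsilon|\gamma|^2$, and hence $\operatorname{Im}\gamma\le T$.

We claim that the mean of $\operatorname{Im}\gamma$ over $f_l$ is at least $c$. Write $\operatorname{Re}\Sigma=sI+V(w)$. For small $\epsilon$, consider $f_l=w+(s+\tau)e^{i\theta}$ with $|\tau|\le\epsilon$ and $(a^Tc_\theta)^2\ge\frac12$. This set has probability at least $c\epsilon$. On it, $V(f_l)-\operatorname{Re}\Sigma$ has eigenvalue $\tau$ in the direction $c_\theta$, and its other eigenvalue is $-2s-\tau$. Cramer's rule gives $|\gamma|\ge c/\epsilon$.

For $\epsilon$ bounded below, take instead $f_l=re^{i\theta}$, with $r$ in a fixed interval of large values and $c_\theta$ close to $a$. Then $|\gamma|\ge c$. This proves the claim.

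For a matrix of any order, written in the even basis, define
$$
\Psi(H)=\sum_{l\text{ even}}\int_E^{E+1}\min\big\{\operatorname{tr}\operatorname{Im}u_l^*(H-\lambda-i\eta)^{-1}u_l,\ T\big\}\,d\lambda .
$$
We have shown that $\mathbb E\Psi(H_N)\ge cN$. Each summand lies in $[0,2\pi]$, and $\Psi$ is additive over direct sums. For unit $x$ we have $\int\|(H-\lambda-i\eta)^{-1}x\|^2d\lambda=\pi/\eta$, so the resolvent identity gives
$$
|\Psi(H)-\Psi(H')|\le\pi\|H-H'\|_1/\eta.\tag{15}
$$

*C: General entries.* Take $f\in\mathbb C^{2n}$ from Proposition 2.2(a). Truncation at $\sqrt n$ and Bernstein's inequality give $\max_l|f_l|\le C\log n$ with probability $1-o(1)$. Cut $f$ into pieces $f^{(r)}$ of length $2N$ and a remainder. By Proposition 2.2(b) and (15),
$$
\Psi(H(f))\ge\sum_r\Psi(H(f^{(r)}))-o_p(n).
$$
Keep only the pieces whose indices lie in $0<l<n$. Their real and imaginary parts have exactly the covariances in Definition 2.1.

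We use Yurinskii's coupling (Pollard, 2002, Chapter 10). A sum of independent centred vectors $Y_s\in\mathbb R^d$ can be coupled with a Gaussian vector of the same covariance so that the distance exceeds $3\rho$ with probability at most $Cb(1+|\log b|/d)$, where $b=d\rho^{-3}\sum_s\mathbb E\|Y_s\|^3$.

For two pieces, $d=8N$ and $\sum_s\mathbb E\|Y_s\|^3\le CN^{3/2}n^{-1/2}$. With $\rho=N^{-2}$ we have $b\to0$. By (15), the bounded variables $\Psi(H(f^{(r)}))/N$ therefore have means at least $c-o(1)$ and pairwise covariances $o(1)$, uniformly. Chebyshev's inequality gives $\Psi(H(f))\ge cn$ with probability $1-o(1)$.

*D: Return to eigenvectors.* By Proposition 2.2(a), the trace in $\Psi(H(f))$ at $l=2k$ is
$$\sum_{j,\pm}\frac{p_{jk}\,\eta}{(\lambda\mp\lambda_j)^2+\eta^2}.$$
Truncation at $T$ is subadditive, so we may bound each term separately.

A term of weight $p$ contributes at most $\pi p$, and also at most $4(p\eta T)^{1/2}$. When $p>N^{-\alpha/4}$, the second bound is $O(pN^{-\alpha/8})$, so these terms total $o(n)$. Terms with $|\lambda_j|\notin[E-1,E+2]$ total $O(n\eta)$. Hence
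$$
\sum_{j:\,E-1\le|\lambda_j|\le E+2}\ \sum_kp_{jk}\mathbf 1\{p_{jk}\le N^{-\alpha/4}\}\ge cn .
$$
Each inner sum is at most one, and the theorem follows on reducing $c$. ∎

### D.2 Proof of Theorem 3

Take $H=H(f)$ from Proposition 2.2(a), with $N=n$, and fix an even $l\notin\{0,n\}$. Put $z_r=(1-2^{-r})\zeta_l$ for $0\le r\le\log_2n$. Divide the other even indices $l'$ into shells on which $|\zeta_{l'}-\zeta_l|$ has order $2^{-r}$. Shell $r$ has $O(n2^{-r})$ members.

We have
$$
u_{l'}^*Gu_l=\frac{K(\zeta_{l'},\zeta_l)}{n(1-\zeta_{l'}\bar\zeta_l)},\qquad\mathbf K(\zeta_{l'},\zeta_l)=\mathbf K(\zeta_{l'},z_r)\mathbf T(\zeta_l,z_r)^*.
$$
So shell $r$ contributes at most $C\|\mathbf T(\zeta_l,z_r)\|^2Z_r$ to $\|Gu_l\|_2^2$, where
$$
Z_r=n^{-1}\big(\|P_rGk_{z_r}\|_2^2+\|P_rGR\bar k_{z_r}\|_2^2\big)
$$
and $P_r$ projects onto the shell. By (6), $\mathbb EZ_r^{1/4}\le C$. The diagonal term $u_l^*Gu_l$ is tight.

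By (1), $\mathbf T(\zeta_l,z_r)$ is a product of consecutive steps along the radius. All but $O(\log\log n)$ of these satisfy (3). By Proposition 2.4, each remaining step has $\mathbb E\log^+\|\mathbf T\|\le C$. Thus
$$
\mathbb E\max_r\log^+\|\mathbf T(\zeta_l,z_r)\|\le\{CE^{-1/4}+o(1)\}\log n,
$$
with $C$ absolute. For large $E$, it follows that $\|Gu_l\|_2^2\le n^{\epsilon/2}$ with probability at least $3/4$. The equivalence in Appendix B.1 gives $\|(M_n-\lambda)^{-1}u_l\|^2\le2\|Gu_l\|_2^2$.

Let $U=\sqrt2(\operatorname{Re}u_l,\operatorname{Im}u_l)$, a real isometry in $\mathbb R^n$. The pair $f_l$ and $f_{2n-l}=\bar f_l$ contributes $UV(\overline{\zeta_l^{n-1}f_l})U^T$ to $M_n$. For Gaussian entries this term is independent of the rest, and $f_l$ has density $\varrho$. So Lemma 1 applies to $M_n$.

With $g=U^T(M_n-\lambda)^{-1}U$, we have $\Sigma'=g^{-1}U^T(M_n-\lambda)^{-2}Ug^{-1}$. By (9) and Lemma 1, with probability at least $1/2$,
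$$
\|\Sigma'\|\le n^\epsilon/2,\qquad\|\Sigma\|\le C,\qquad|s|\ge1/C.
$$
Take $\Phi$ in (4) to be the indicator of this event, restricted to $E\le\lambda\le E+1$. Since $w_j=2p_{j,l/2}$, we obtain
$$
\mathbb E\sum_{j:\,E\le\lambda_j\le E+1}p_{j,l/2}\mathbf 1\{p_{j,l/2}\ge n^{-\epsilon}\}\ge c,
$$
uniformly in $l$. Summing over $l$ completes the proof. ∎
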